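\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Rigidity and finiteness of measures of maximal entropy]
{Rigidity and finiteness of measures of maximal entropy for partially
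hyperbolic systems with one-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^{1+}$ partially hyperbolic diffeomorphism $f$ with
one-dimensional center and minimal strong foliations satisfies the following
alternative. Either its iterates are equicontinuous along the center and it has
a unique measure of maximal entropy, or every $C^{1+}$ diffeomorphism in a $C^1$
neighborhood of $f$ has at most two ergodic measures of maximal entropy, all of
them hyperbolic. The alternative also holds, with finitely many measures in place
of two, for chain transitive accessible diffeomorphisms with quasi-isometric
center. No center foliation is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic homeomorphism $f$ of a compact metric space usually preserves a very
large set $\cM_f$ of probability measures, and thermodynamic formalism is a way
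of selecting a few of them. For a continuous potential $\phi$, the variational
principle expresses the topological pressure as
\begin{equation}
P(f,\phi)=\sup\Big\{h_\mu(f)+\int\phi\,d\mu:\ \mu\in\cM_f\Big\},
\end{equation}
and the measures realizing the supremum are the \emph{equilibrium states} of
$\phi$. For $\phi=0$ the pressure is the topological entropy $h_{top}(f)$, and
one speaks of \emph{measures of maximal entropy} (MME). The first questions about
these measures are how many of them are ergodic and whether they are hyperbolic.

For uniformly hyperbolic systems the answers go back to Sinai, Ruelle and Bowen.
Bowen \cite{Bow74} derived uniqueness from expansivity and specification.
Climenhaga and Thompson \cite{CT16} showed that it is enough to have these
properties on a large collection of orbit segments, and applied this to partially
hyperbolic diffeomorphisms with one-dimensional center, minimal unstable
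foliation, and negative center exponent for every MME \cite{CT21}.

Mongez and Pacifico \cite{MP23} replaced the assumption on the exponent by the
inequality $h^u(f)>h^s(f)$ between the unstable and stable entropies of
\cite{HHW17,Yan21}, and proved that uniqueness is then robust. Finiteness under
such an inequality is studied in \cite{MP24,MPP25}. The role of the inequality is
to exclude MME with zero center exponent. It fails for skew products over Anosov
maps with circle fibers and for perturbations of time-one maps of Anosov flows,
where $h^u(f)=h^s(f)$.

In these two families a dichotomy is known. Rodriguez Hertz, Rodriguez Hertz,
Tahzibi and Ures \cite{RRTU12} proved that an accessible, dynamically coherent
system with compact center leaves in dimension three either is conjugate to an
isometric extension and has a unique MME, or has finitely many ergodic MME, all
hyperbolic; see also \cite{TY19,UVY21}. Buzzi, Fisher and Tahzibi \cite{BFT22}
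proved that for a diffeomorphism of flow type with minimal strong foliations,
either all ergodic MME are nonhyperbolic or there are exactly two. Crovisier and
Poletti \cite{CP22} extended the invariance principle of Avila and Viana
\cite{AV10} to center foliations on which the dynamics is quasi-isometric, and
applied it to the MME of perturbations of time-one maps. These results start from
a center foliation along which distances stay bounded under iteration. A general
partially hyperbolic diffeomorphism need not have a center foliation, and its
center arcs may grow without bound.

Here we prove the dichotomy by counting orbit segments, with no center foliation
and no model system. A \emph{center arc} is a compact $C^1$ arc $\gamma$ tangent
to $E^c$, and $|\gamma|$ is its length. As in \cite{BZ20}, the center of $f$ is
(topologically) \emph{neutral} if for every $\varepsilon>0$ there is $\delta>0$
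such that $|\gamma|\le\delta$ implies $|f^n\gamma|\le\varepsilon$ for all
$n\in\bZ$. We call it \emph{quasi-isometric} if there are $\ell,R>0$ such that
every $x\in M$ is the midpoint of some center arc $\gamma_x$ of length $\ell$
with $|f^n\gamma_x|\le R$ for all $n\in\bZ$. A strong foliation is
\emph{dynamically minimal} if $M$ is the only nonempty compact invariant union of
its leaves; this holds when every leaf is dense. We work under either of the
following hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Both strong foliations are dynamically minimal.
\item\label{H2} $f$ is chain transitive, its center is quasi-isometric, and $M$
is the only nonempty compact invariant set saturated by both strong foliations.
\end{enumerate}
The last condition in \ref{H2} holds whenever $f$ is accessible.

\begin{main}\label{teo-A}
Let $f$ be a $C^{1+}$ partially hyperbolic diffeomorphism of a closed connected
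manifold $M$, with $\dim E^c=1$, satisfying \ref{H1} or \ref{H2}. The following
are equivalent:
\begin{enumerate}[label=(\alph*)]
\item some ergodic MME has zero center exponent;
\item some $\mu\in\cM_f$ satisfies $h^u_\mu(f)=h^s_\mu(f)=h_{top}(f)$;
\item the center of $f$ is neutral;
\item $f$ has no hyperbolic periodic orbit.
\end{enumerate}
If they hold, $f$ has a unique MME, and it has full support.
\end{main}

\begin{main}\label{teo-B}
Let $f$ be as in Theorem \ref{teo-A}, and suppose that its center is not neutral.
There are $a>0$ and a $C^1$ neighborhood $\cU$ of $f$ such that, for every
$C^{1+}$ diffeomorphism $g\in\cU$ and every H\"older potential $\phi$ with
$\sup\phi-\inf\phi<a$:
\begin{enumerate}
\item $g$ is strongly positively recurrent for $\phi$, and $(g,\phi)$ has
finitely many ergodic equilibrium states, all hyperbolic;
\item each of them is isomorphic to the product of a Bernoulli scheme and a cyclic
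permutation, and has exponential decay of correlations if it is mixing;
\item if $f$ satisfies \ref{H1}, at most one of them has negative center exponent
and at most one has positive center exponent.
\end{enumerate}
\end{main}

Under \ref{H1} this determines the number of MME in all cases.

\begin{main}\label{teo-C}
Let $f$ be as in Theorem \ref{teo-A} and satisfy \ref{H1}. Exactly one of the
following holds:
\begin{enumerate}
\item $h^u(f)\ne h^s(f)$. There is a unique MME, and its center exponent has the
sign of $h^s(f)-h^u(f)$.
\item $h^u(f)=h^s(f)$ and the center is not neutral. There are exactly two
ergodic MME, with nonzero center exponents of opposite signs.
\item The center is neutral. There is a unique MME, with zero center exponent.
\end{enumerate}
\end{main}

For minimal foliations, case (1) is contained in \cite{MP23}, where only one
minimal foliation is needed. Once the center is known to be neutral, uniqueness
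is essentially due to Climenhaga, Pesin and Zelerowicz \cite{CPZ20}, see also
\cite{CR21}; we include a short proof. The main new step is the implication
(b)$\Rightarrow$(c). Expressing an invariance principle through $h^u$ and $h^s$
is an idea of Tahzibi and Yang \cite{TY19}. The implication (d)$\Rightarrow$(c)
is an analogue of Sacksteder's theorem on pseudogroups \cite{Sac65}. We do not
know whether transitivity and accessibility alone suffice in Theorem \ref{teo-A}.

The proof under \ref{H1} goes as follows. We cut each orbit segment at a time
when a small center arc attached to it is longest. The second piece can be
shadowed from any unstable leaf, and the first can be shadowed backwards from any
stable leaf. If the center is not neutral, then the first pieces that start on a
\emph{given} unstable disc can be concatenated in such a way that their lengths
can be read off the resulting orbit. Hence they are rare: their weights
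$e^{-nh_{top}(f)}$ have a finite sum over all lengths $n$. For a measure with
$h^u_\mu(f)=h_{top}(f)$ the cut therefore comes near the beginning of the
segment. If also $h^s_\mu(f)=h_{top}(f)$, it comes near the end, which is a
contradiction.

\subsubsection*{Organization of the paper}
Section \ref{s-prel} fixes notation and states the results that we quote. In
Sections \ref{s-min} and \ref{s-qi} we prove (b)$\Rightarrow$(c) under \ref{H1}
and \ref{H2}, respectively. Theorem \ref{teo-A} is proved in Section \ref{s-A},
and Theorems \ref{teo-B} and \ref{teo-C} in Section \ref{s-B}. Section
\ref{s-ex} contains applications.

\section{Preliminaries}\label{s-prel}

We write $h=h_{top}(f)$ and $d_n(x,y)=\max_{0\le k\le n}d(f^kx,f^ky)$, and
$B_n(x,t)$ is the closed $d_n$-ball. The pair $(x,n)$ stands for the orbit segment
$x,\dots,f^nx$. The letters $c,C$ denote positive constants that may change from
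line to line and never depend on the length of the segments. We write $a\asymp b$
for $cb\le a\le Cb$.

\subsection{A criterion for finiteness of equilibrium states}

The following notions are from Buzzi, Crovisier and Sarig \cite{BCS25}. A set
$\Lambda$ is a \emph{$(\chi,\varepsilon)$-Pesin block} of a diffeomorphism $g$ if
there are a splitting $E\oplus F$ over the orbit of $\Lambda$ and a constant $C$
with
\[
\max\big\{\|Dg^k|E(g^ny)\|,\ \|Dg^{-k}|F(g^ny)\|\big\}\le Ce^{-\chi k+\varepsilon|n|}
\]
for all $y\in\Lambda$, $n\in\bZ$ and $k\ge0$. The dimensions may depend on the
point.

\begin{definition}
The diffeomorphism $g$ is \emph{strongly positively recurrent} (SPR) for $\phi$
if there is $\chi>0$ with the following property. For every $\varepsilon>0$ there
are a Borel $(\chi,\varepsilon)$-Pesin block $\Lambda$ and numbers
$P_0<P(g,\phi)$, $c>0$ such that $\nu(\Lambda)>c$ for every ergodic $\nu$ with
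$h_\nu(g)+\int\phi\,d\nu>P_0$.
\end{definition}

Two ergodic hyperbolic measures are \emph{homoclinically related} \cite{BCS22} if
there are sets of positive measure, one for each, such that the unstable
manifolds of the points of the first set meet transversally the stable manifolds
of the points of the second, and the same holds with the measures exchanged.

\begin{theorem}[{\cite[\S1.4--1.6]{BCS25}}]\label{t-BCS}
Let $g$ be a $C^{1+}$ diffeomorphism which is SPR for a H\"older potential $\phi$.
Two homoclinically related ergodic hyperbolic equilibrium states of $\phi$
coincide. Each ergodic hyperbolic equilibrium state is isomorphic to the product
of a Bernoulli scheme and a cyclic permutation. If that permutation is trivial,
H\"older observables have exponential decay of correlations.
\end{theorem}

In \cite{BCS25} this is stated for a Borel homoclinic class on which $g$ is SPR.
A class that carries an equilibrium state has pressure $P(g,\phi)$, so it inherits
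the SPR property from $M$.

\subsection{Partially hyperbolic systems}

From now on $f$ is a $C^{1+}$ diffeomorphism with an invariant dominated splitting
$TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, where $\dim E^c=1$ and
$\|Df|E^s\|,\|Df^{-1}|E^u\|\le\lambda<1$. Let $L$ be a Lipschitz constant for $f$
and $f^{-1}$. The center exponent of $\mu\in\cM_f$ is
$\lambda^c(\mu)=\int\log\|Df|E^c\|\,d\mu$.

For $\sigma=s,u$, let $\cF^\sigma$ be the strong foliation, $d^\sigma$ the
distance in its leaves $W^\sigma(x)$, and $W^\sigma_t(x)$ the closed
$d^\sigma$-ball of radius $t$. We put
\[
W^\sigma_t(A)=\bigcup_{x\in A}W^\sigma_t(x),\qquad
B^u_n(x,t)=f^{-n}W^u_t(f^nx).
\]

\subsubsection{Center arcs}
By Peano's theorem every point lies on a center arc, and center arcs can be
extended indefinitely. They need not be unique. The local stable saturation of a
short center arc is a $C^1$ disc tangent to $E^s\oplus E^c$
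\cite[Proposition 3.4]{BBI04}.

Fix $r_0\in(0,1)$ so small that the three bundles are nearly constant in charts
of radius $100Lr_0$. By transversality there is $K\ge2$ for which the following
hold, together with their analogues for $f^{-1}$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $d^u(x,y)\le r_0$ and $d_n(x,y)\le t\le r_0/2$, then
$d^u(f^nx,f^ny)\le2t$.
\item\label{L2} Suppose that a center arc and a geodesic segment of an unstable
leaf have length at most $2r_0$, that their initial points are $t$-close, and that
their terminal points are $t$-close. Then both have length at most $Kt$.
\item\label{L3} Let $|\gamma|\le r_0$. Then $W^s_{2r_0}(\gamma)$ meets each
$W^u_{2r_0}(y)$ at most once. If $x\in\gamma$ is at distance at least $Kt$ along
$\gamma$ from both ends and $d(x,y)\le t$, then $W^u_{Kt}(y)$ meets
$W^s_{Kt}(\gamma)$, at a point that depends continuously on $y$.
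\end{enumerate}

We say that $f$ is \emph{sensitive} if there is $\varepsilon>0$ such that
arbitrarily short center arcs have a forward iterate of length at least
$\varepsilon$. The center is neutral exactly when neither $f$ nor $f^{-1}$ is
sensitive. Suppose that $f$ is sensitive and $t\le\varepsilon$. Passing to
subarcs, we find center arcs $\sigma_j$ and times $m_j\to\infty$ with
\begin{equation}\label{e-sens}
|\sigma_j|\to0,\qquad \max_{0\le k\le m_j}|f^k\sigma_j|=|f^{m_j}\sigma_j|=t.
\end{equation}

\subsubsection{Minimal foliations}
Fix $j_0\ge1$ with $\lambda^{j_0}\le1/2$.

\begin{lemma}\label{l-min}
Suppose that $\cF^u$ is dynamically minimal.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\tau$ such that, for all $x,y\in M$,
the disc $f^jW^u_\varepsilon(x)$ meets $B(y,\varepsilon)$ for some
$j\in[j_0,\tau]$.
\item For all $0<\delta\le\rho\le r_0$ there is $\tau$ such that, for every
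$x\in M$ and every center arc with $\delta/2\le|\gamma|\le\rho$, the disc
$f^jW^u_\rho(x)$ meets $W^s_\rho(\gamma)$ for some $j\in[j_0,\tau]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there are $x_k,y_k$ such that $f^jW^u_\varepsilon(x_k)$ misses
$B(y_k,\varepsilon)$ for $j_0\le j\le2k$. Let $(z,y)$ be an accumulation point of
$(f^kx_k,y_k)$. The closure of $\bigcup_{n\in\bZ}W^u(f^nz)$ is a compact invariant
union of leaves that does not contain $y$, a contradiction. For (2), apply (1) to
the midpoint of $\gamma$ with $\varepsilon=\delta/(4K)$, and then \ref{L3}.
\end{proof}

\subsubsection{Existence of equilibrium states}
Partially hyperbolic diffeomorphisms with one-dimensional center are entropy
expansive \cite{LVY13}. Every continuous potential therefore has an ergodic
equilibrium state.

\subsection{Unstable entropy}

\subsubsection{Unstable metric entropy}\label{ss-xi}
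Let $\mu$ be ergodic and $0<\rho\le r_0/10$. We recall the partitions of
Ledrappier and Strelcyn \cite{LS82}. Using balls of generic radii, choose a finite
partition $\alpha$ of diameter less than $\rho/2$ such that the $t$-neighborhood
of $\partial\alpha$ has measure at most $Ct$ for all $t>0$. Let
$\eta(x)=\alpha(x)\cap W^u_{r_0}(x)$ and $\xi=\bigvee_{j\ge0}f^j\eta$. Then
$f^{-1}\xi$ refines $\xi$, and $\xi(x)\subset W^u_\rho(x)$. Moreover, $\xi(x)$
contains the open unstable ball around $x$ of radius
\[
\beta(x)=\min\Big\{r_0,\ \inf_{j\ge0}\lambda^{-j}d(f^{-j}x,\partial\alpha)\Big\}.
\]
Since $\mu\{\beta<t\}\le Ct$, we have
\begin{equation}\label{e-beta}
\log\beta\in L^1(\mu).
\end{equation}
Let $\mu^\xi_x$ be the conditional measures and
$p_n(x)=\mu^\xi_x\big((f^{-n}\xi)(x)\big)$. The unstable entropy of $\mu$ is
characterized by
\begin{equation}\label{e-hu}
-\int\log p_n\,d\mu=n\,h^u_\mu(f)\qquad\text{for all }n\ge1;
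\end{equation}
see \cite[Theorem A]{HHW17}. The stable entropy is $h^s_\mu(f)=h^u_\mu(f^{-1})$.
We use the following facts and their analogues for $h^s$.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For $\mu\in\cM_f$ one has $h^u_\mu(f)\le h_\mu(f)$, and
$h^u_\mu(f)$ is the average of the unstable entropies of the ergodic components
\cite{HHW17}.
\item\label{U2} The map $(g,\mu)\mapsto h^u_\mu(g)$ is upper semicontinuous for
the $C^1$ and weak$^*$ topologies \cite[Theorem A]{Yan21}.
\item\label{U3} If $\mu$ is ergodic and $\lambda^c(\mu)\le0$, then
$h^u_\mu(f)=h_\mu(f)$ \cite{LY85,Bro22}.
\end{enumerate}
We call $\mu$ \emph{bimaximal} if $h^u_\mu(f)=h^s_\mu(f)=h$. By \ref{U1}, almost
every ergodic component of a bimaximal measure is bimaximal.

\subsubsection{Unstable topological entropy and the variational principle}
Let $\vol$ be the volume in unstable leaves. For a bounded subset $A$ of a leaf,
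let $N_n(A)$ be the least number of balls $W^u_1(\cdot)$ that cover $f^nA$. Another
choice of radius changes $N_n$ by a bounded factor. The unstable topological
entropy satisfies
\[
h^u(f)=\sup_{x\in M}\limsup_{n\to\infty}\frac1n\log\vol\big(f^nW^u_1(x)\big)
=\sup_{\mu\in\cM_f}h^u_\mu(f)
\]
by \cite[Theorems C and D]{HHW17}, and $h^s(f)=h^u(f^{-1})$. By \ref{U1} and
\ref{U2} the last supremum is attained at an ergodic measure. By \ref{U3},
$h=\max\{h^u(f),h^s(f)\}$.

\section{Consequences of minimality}\label{s-min}

In this section $f$ satisfies \ref{H1}. We fix $0<\rho\le r_0/(1000KL)$. For
$A\subset M$, let $s_n(A)$ be the largest cardinality of a subset of $A$ whose
points are at $d_n$-distance greater than $10\rho$ from one another.

\subsection{Choosing the decomposition}

In the spirit of \cite{CT16}, we split orbit segments into a prefix and a good
part. Say that a center arc $\gamma$ is \emph{attached} to $(x,n)$ if $x$ is an
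endpoint of $\gamma$ and $|f^k\gamma|\le\rho$ for $0\le k\le n$. For
$0<\delta\le\rho$ put
\begin{align*}
\cG_n&=\{x:\ \text{some arc $\gamma$ attached to $(x,n)$ has }|\gamma|=\rho\},\\
\cP_n(\delta)&=\{x:\ \text{some arc $\gamma$ attached to $(x,n)$ has }|f^n\gamma|\ge\delta\}.
\end{align*}
These sets are compact, by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{l-dec}
For every $(x,n)$ there is $0\le i\le n$ with $x\in\cP_i(\rho)$ and
$f^ix\in\cG_{n-i}$.
\end{lemma}

\begin{proof}
Take a center arc of length $\rho$ starting at $x$. By continuity it has an initial
subarc $\gamma$ with $\max_{0\le k\le n}|f^k\gamma|=\rho$. Let $i$ realize the
maximum.
\end{proof}

\subsection{Specification on $\cG$}

\begin{lemma}\label{l-G}
$s_n(\cG_n)\le Ce^{nh}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $E\subset\cG_n$ realize $s_n(\cG_n)$, and let $x_1,\dots,x_k\in E$, with
attached arcs $\gamma_1,\dots,\gamma_k$ of length $\rho$. Put $z_1=x_1$. By Lemma
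\ref{l-min}(2), choose successively $j_l\in[j_0,\tau]$ and
\[
z_{l+1}\in f^{j_l}W^u_\rho(f^nz_l)\cap W^s_\rho(\gamma_{l+1}).
\]
Since $\lambda^{j_l}\le1/2$, the orbit of $z_k$ follows each segment $(z_l,n)$
within unstable distance $2\rho$. Hence it follows $(x_1,n),\dots,(x_k,n)$ within
$4\rho$, with gaps $j_1,\dots,j_{k-1}$. Different sequences with the same gaps give
orbits that are $2\rho$-separated within time $k(n+\tau)$. There are at most
$\tau^k$ sequences of gaps. Letting $k\to\infty$ we get
$\#E\le\tau e^{(n+\tau)h}$.
\end{proof}

\subsection{Prefixes on an unstable disc are summable}

For the rest of the section, up to Corollary \ref{c-H1}, we assume that $f$ is
sensitive and that $\rho$ is small enough for \eqref{e-sens} to hold with
$t=20K\rho$. The next lemma provides an orbit segment that will mark the end of a
prefix.

\begin{lemma}\label{l-marker}
For every $\eta>0$ there is a segment $(v,m)$ such that
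\[
d\big(y',W^s_{r_0/4}(y)\big)\le\eta\qquad\text{for all }y,y'\in B_m(v,10\rho).
\]
\end{lemma}

\begin{proof}
Take $\sigma=\sigma_j$ and $m=m_j$ from \eqref{e-sens}, and let $f^mv$ be the
midpoint of $f^m\sigma$. Let $y\in B_m(v,10\rho)$. By \ref{L3}, the disc
$W^s_{10K\rho}(f^my)$ meets $W^u_{10K\rho}(f^m\sigma)$ at a point $f^me$. Then
$d_m(e,v)\le30K\rho$, so $d_m(e,y)\le40K\rho$, and \ref{L1} for $f^{-1}$ gives
$d^s(e,y)\le80K\rho$. On the other hand,
\[
d(e,v)\le|\sigma|+10K\rho\lambda^m,
\]
which tends to zero as $j\to\infty$. Thus $W^s_{80K\rho}(y)$ and
$W^s_{80K\rho}(y')$ both pass arbitrarily close to $v$ when $j$ is large. The
lemma follows from the uniform continuity of $\cF^s$.
\end{proof}

\begin{proposition}\label{p-sum}
For every $0<\delta\le\rho$ there is $C_\delta$ such that every disc
$D=W^u_\rho(p)$ satisfies
\[
\sum_{i\ge0}s_i\big(D\cap\cP_i(\delta)\big)\,e^{-ih}\le C_\delta.
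\]
\end{proposition}

\begin{proof}
\emph{Constants.} Let $\tau$ be given by Lemma \ref{l-min}(2) for $f^{-1}$.
Suppose that $q,q'$ are the ends of a center arc with length in $[\delta/2,\rho]$,
and that $b\in W^u_\rho(q')$. By \ref{L3}, the disc $W^s_{r_0}(b)$ meets the local
unstable saturation of this arc only at $b$. By \ref{L2},
$b\notin W^u_{20\rho}(q)$. These configurations form a compact family, so there is
$\delta'>0$ such that, for all of them,
\begin{equation}\label{e-away}
d\big(W^u_{20\rho}(q),W^s_{r_0}(b)\big)\ge\delta'.
\end{equation}
Let $(v,m)$ be given by Lemma \ref{l-marker} for $\eta=\delta'L^{-\tau}/2$. Let
$\tau'$ be given by Lemma \ref{l-min}(1) for $f^{-1}$ and
$\varepsilon=\rho L^{-m}$. None of these choices depends on $D$.

Let $\cW$ be a finite set of segments $(x,i)$, with $x\in D\cap\cP_i(\delta)$, such
that all the lengths $i$ are congruent modulo $\tau+m$, and $d_i(x,x')>10\rho$ for
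distinct segments $(x,i),(x',i)\in\cW$. It is enough to bound
\[
w=\sum_{(x,i)\in\cW}e^{-ih}
\]
independently of $\cW$ and $D$. For each $(x,i)\in\cW$ choose an attached arc
$\gamma$ with $|f^i\gamma|\ge\delta$, and let $J(x,i)$ be the half of $f^i\gamma$
that does not contain $f^ix$.

\emph{Concatenation.} Given $(x_1,i_1),\dots,(x_k,i_k)\in\cW$, we construct an
orbit that follows
\[
(x_1,i_1),\ (v,m),\ (x_2,i_2),\ (v,m),\ \dots,\ (x_k,i_k),\ (v,m).
\]
We work backwards in time, starting at $v$. Move the current point by at most
$\rho$ along its stable leaf so that, after $j\in[j_0,\tau]$ backward iterates, it
lies in $W^u_\rho(J(x_k,i_k))$, and go back $i_k$ further steps. Move again by at
most $\rho$ along the stable leaf so that, after $j'\in[j_0,\tau']$ backward
iterates, the point lies in $f^mB_m(v,\rho)$, and go back $m$ further steps. Repeat
with $(x_{k-1},i_{k-1})$, and so on.

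The moves are at least $j_0$ iterates apart and contract in forward time. So the
moves made after a given stage displace the part already constructed by at most
$2\rho$ along stable leaves. The final orbit has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It follows $(x_l,i_l)$ within $4\rho$, and at the end of this segment it lies
in $W^s_{2\rho}\big(W^u_\rho(J(x_l,i_l))\big)$.
\item After a gap of at most $\tau$ iterates it follows $(v,m)$ within $3\rho$.
After a further gap of at most $\tau'$ iterates the next segment begins.
\end{enumerate}

\begin{claim}\label{claim}
Two different sequences in $\cW^k$ with the same gaps and the same total length
give orbits that are more than $\rho$ apart at some time.
\end{claim}

\begin{proof}
Suppose not. At the first place where the sequences differ, let the segments be
$(x,i)$ and $(x',i')$ with $i\le i'$. They begin at the same time, which we take to
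be $0$. Let $z,z'$ be the positions of the two orbits at that time. If $i=i'$, then
(i) gives $d_i(x,x')\le9\rho$, which is impossible. Hence $i'\ge i+\tau+m$.

Let $j\le\tau$ be the gap that follows $(x,i)$. By (i) for $z'$,
\begin{equation}\label{e-close}
d(f^tx',f^tz)\le5\rho\qquad\text{for }0\le t\le i+j+m.
\end{equation}
Put $e(t)=d\big(f^tx',W^s_{r_0/4}(f^tz)\big)$. By (ii) and \eqref{e-close}, both
$f^{i+j}z$ and $f^{i+j}x'$ lie in $B_m(v,10\rho)$. Thus $e(i+j)\le\eta$. For
$t<i+j$, a point that realizes $e(t+1)$ lies in $W^s_{20\rho}(f^{t+1}z)$, by
\eqref{e-close}. Its preimage lies in $W^s_{r_0/4}(f^tz)$, so $e(t)\le Le(t+1)$.
It follows that $e(i)\le\delta'/2$.

On the other hand, $x,x'\in D$ and $d_i(x,x')\le9\rho$, so
$f^ix'\in W^u_{20\rho}(f^ix)$ by \ref{L1}. Now (i) and \eqref{e-away} give
$e(i)\ge\delta'$, a contradiction.
\end{proof}

Put $T=\tau+\tau'+m$, and let $I$ be the largest length in $\cW$. For each
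$\varepsilon>0$, a set that is $\rho$-separated for $d_n$ has at most
$C_\varepsilon e^{n(h+\varepsilon)}$ points. We group the elements of $\cW^k$ by
their gaps and by the value of $i_1+\dots+i_k$. Claim \ref{claim} then gives
\[
w^k\le(\tau\tau')^k\,(kI+1)\,C_\varepsilon\,e^{kTh}\,e^{\varepsilon k(I+T)}.
\]
Take $k$th roots, and let $k\to\infty$ and then $\varepsilon\to0$. We obtain
$w\le\tau\tau'e^{Th}$.
\end{proof}

For fixed $\delta$, write $A_{I,n}=\bigcup_{I\le i\le n}\cP_i(\delta)$.

\begin{corollary}\label{c-growth}
There is $C$ such that $N_n(W^u_1(p))\le Ce^{nh}$ for all $p$ and $n$. Moreover,
for every disc $D=W^u_\rho(p)$,
\[
\lim_{I\to\infty}\ \sup_{n\ge I}\ e^{-nh}N_n(D\cap A_{I,n})=0.
\]
\end{corollary}

\begin{proof}
Choose separated sets realizing $s_i(D\cap\cP_i(\rho))$ and $s_{n-i}(\cG_{n-i})$.
To $x\in D$ assign a time $i$ from Lemma \ref{l-dec}, a point of the first set
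within $10\rho$ of $x$ for $d_i$, and a point of the second within $10\rho$ of
$f^ix$ for $d_{n-i}$. Two points with the same data are $20\rho$-close for $d_n$.
By \ref{L1}, Lemma \ref{l-G} and Proposition \ref{p-sum},
\[
N_n(D)\le\sum_{i=0}^ns_i\big(D\cap\cP_i(\rho)\big)\,s_{n-i}(\cG_{n-i})\le Ce^{nh}.
\]
A unit disc is covered by boundedly many discs of radius $\rho$, so the first
assertion holds. It implies
\[
N_n(D\cap A_{I,n})\le\sum_{i=I}^nN_i\big(D\cap\cP_i(\delta)\big)\,Ce^{(n-i)h}
\le Ce^{nh}\sum_{i\ge I}s_i\big(D\cap\cP_i(\delta)\big)e^{-ih},
\]
and the last sum is the tail of a convergent series.
\end{proof}

\subsection{Measures of maximal unstable entropy}

Let $Z^+_\rho$ be the set of endpoints of nontrivial center arcs $\gamma$ with
$|f^n\gamma|\le\rho$ for all $n\ge0$. Define $Z^-_\rho$ in the same way using
$n\le0$. Both sets are $\sigma$-compact.

\begin{proposition}\label{p-Z}
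If $\mu$ is ergodic and $h^u_\mu(f)=h$, then $\mu(Z^-_\rho)=0$ and
$\mu(Z^+_\rho)>0$.
\end{proposition}

\begin{proof}
We first show that, for each $\delta$, almost every point belongs to only finitely
many of the sets $\cP_i(\delta)$. Take $\xi$ as in \S\ref{ss-xi} and put
\[
X_n(x)=e^{-nh}\,\frac{\vol\xi(f^nx)}{p_n(x)}.
\]
By \eqref{e-beta} and \eqref{e-hu}, the integral
$\int\log X_n\,d\mu=\int\log\vol\xi(x)\,d\mu(x)$ is a finite number $-b$ that does
not depend on $n$. Let $A$ be a Borel set. The atoms of $f^{-n}\xi$ that meet
$A\cap\xi(x)$ have disjoint images under $f^n$, contained in the unstable
$\rho$-neighborhood of $f^n(A\cap\xi(x))$. Therefore
\[
\int_AX_n\,d\mu^\xi_x\le Ce^{-nh}N_n(A\cap\xi(x)).
\]
By Corollary \ref{c-growth} and dominated convergence, there are $C_1\ge1$ and
positive numbers $\varepsilon_I\to0$ such that $\int X_n\,d\mu\le C_1$ and
$\int_{A_{I,n}}X_n\,d\mu\le\varepsilon_I$ for all $n\ge I$. Write
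$\theta=\mu(A_{I,n})$. Jensen's inequality on $A_{I,n}$ and on its complement gives
\[
-b\le\theta\log\frac{\varepsilon_I}{\theta}+(1-\theta)\log\frac{C_1}{1-\theta}
\le\theta\log\varepsilon_I+\log(2C_1).
\]
Hence $\sup_n\mu(A_{I,n})\to0$ as $I\to\infty$, which proves the assertion.

Suppose that $\mu(Z^-_\rho)>0$. For some $\delta>0$, the points of $Z^-_\rho$ whose
arc can be taken of length at least $\delta$ have positive measure. Almost every
$x$ visits this set at infinitely many times $i$, and $x\in\cP_i(\delta)$ at each
of them. This is a contradiction.

Finally, suppose that $x$ belongs to only finitely many $\cP_i(\rho)$. By Lemma
\ref{l-dec} there is a single $i$ such that $f^ix\in\cG_{n-i}$ for infinitely many
$n$. A limit of the corresponding arcs shows that $f^ix\in Z^+_\rho$. Thus almost
every orbit meets $Z^+_\rho$, and $\mu(Z^+_\rho)>0$.
\end{proof}

\begin{corollary}\label{c-H1}
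If $f$ satisfies \ref{H1} and has a bimaximal measure, then its center is neutral.
\end{corollary}

\begin{proof}
Let $\mu$ be ergodic and bimaximal, and suppose that the center is not neutral.
The hypotheses are symmetric in $f$ and $f^{-1}$, so we may assume that $f$ is
sensitive. By Proposition \ref{p-Z}, some point lies outside $Z^-_\rho$. Every
nontrivial center arc starting at that point has a backward iterate longer than
$\rho$, so $f^{-1}$ is also sensitive. For a smaller $\rho$, Proposition \ref{p-Z}
now applies to both $f$ and $f^{-1}$. It gives $\mu(Z^+_\rho)>0$ and
$\mu(Z^+_\rho)=0$, a contradiction.
\end{proof}

\section{Consequences of a quasi-isometric center}\label{s-qi}

In this section $f$ satisfies \ref{H2}, and we fix the arcs $\gamma_x$, with
$\ell\le r_0$. Every statement also applies to $f^{-1}$.

\subsection{Uniform growth of unstable discs}

The following lemma takes the place of a center-stable holonomy.

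\begin{lemma}\label{l-label}
There is $K'$ such that for every small $r>0$ there is $C_r$ with the following
property. For all $x\in M$ and $n\ge0$, the ball $B(x,2r)$ splits into at most
$C_rN_n(W^u_{2Kr}(x))$ classes so that, whenever $y_1,y_2$ are in the same class,
$B^u_n(y_2,K'r)$ meets $W^s_{K'r}(\gamma_{y_1})$.
\end{lemma}

\begin{proof}
In this proof $O(r)$ denotes a quantity bounded by $r$ times a constant that
depends only on $K$. For $y\in B(x,2r)$, let $y'$ be the point of
$W^u_{2Kr}(x)\cap W^s_{2Kr}(\gamma_y)$, and let $y''\in\gamma_y$ be the point with
$y'\in W^s_{2Kr}(y'')$. Extend $f^n\gamma_y$ to a unit speed center curve
$c_y:[-R,R]\to M$ with $c_y(0)=f^ny''$. The unit speed curves on $[-R,R]$ form a
totally bounded set for the uniform distance. So there is a splitting into the
stated number of classes for which $y_1,y_2$ in the same class satisfy
\[
d^u(f^ny_1',f^ny_2')\le r,\qquad \sup_{|a|\le R}d(c_{y_1}(a),c_{y_2}(a))\le r.
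\]

Fix such a pair. Let $p(t)$, $0\le t\le1$, be a path that goes from $y_2'$ to
$y_2''$ in $W^s_{2Kr}(y_2'')$, and then from $y_2''$ to $y_2$ along $\gamma_{y_2}$.
It stays within $O(r)$ of $y_1$. By \ref{L3}, there is a continuous path
\[
w(t)\in W^u_{O(r)}(p(t))\cap W^s_{O(r)}(\gamma_{y_1}),\qquad w(0)=y_1'.
\]
Project $w(t)$ to $\gamma_{y_1}$ and $p(t)$ to $\gamma_{y_2}$ along stable leaves.
The images of these projections under $f^n$ are $c_{y_1}(a_1(t))$ and
$c_{y_2}(a_2(t))$, where $a_1,a_2$ are continuous, take values in $[-R,R]$, and
vanish at $0$. Then
\[
d\big(f^nw(t),c_{y_1}(a_1(t))\big)=O(r),\qquad
d\big(f^np(t),c_{y_1}(a_2(t))\big)=O(r).
\]
The function
\[
\theta(t)=\max\big\{|a_1(t)-a_2(t)|,\ d^u(f^nw(t),f^np(t))\big\}
\]
is continuous and $\theta(0)\le r$. By \ref{L2}, $\theta(t)\le r_0$ implies
$\theta(t)=O(r)$. For small $r$ it follows that $\theta(1)=O(r)$. So $w(1)$ is the
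required intersection point.
\end{proof}

\begin{proposition}\label{p-unif}
For every $t>0$ we have $\vol(f^nW^u_t(x))\asymp e^{nh}$, uniformly in $x\in M$ and
$n\ge0$. In particular, $h^u(f)=h^s(f)=h$.
\end{proposition}

\begin{proof}
Fix a small $r$ and put $V_n(x)=N_n(W^u_r(x))$. Let $d(x,x')<r$. If two points
$y_1,y_2\in W^u_r(x')$ are in the same class of Lemma \ref{l-label}, then by
\ref{L3} the intersection point in that lemma is $y_1$. Hence
$V_n(x')\le CN_n(W^u_{2Kr}(x))$. Choose $k$ with $2K\lambda^k\le1$. Taking $x=f^ky$,
we obtain
\[
V_n(x')\le CV_{n+k}(y)\le CV_n(y)\qquad\text{whenever }d(f^ky,x')<r.
\]
Since $M$ is connected, $f^k$ is chain transitive. By compactness, any two points
are joined by an $r$-chain of $f^k$ of bounded length. Therefore
$V_n(x)\asymp V_n(y)$ for all $x,y$.

Put $V_n=\sup_xN_n(W^u_1(x))$. As $r$ can be arbitrarily small, covering and
packing by balls give
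\[
N_n(W^u_t(x))\asymp\vol(f^nW^u_t(x))\asymp V_n
\]
for each fixed $t$, uniformly in $x$. Clearly $V_{n+m}\le V_nV_m$. The disc
$f^nW^u_1(x)$ contains at least $cV_n$ disjoint balls of radius $1/3$, so
$V_{n+m}\ge cV_nV_m$. These two inequalities imply $V_n\asymp e^{nH}$ for some $H$,
and $H=h^u(f)\le h$.

Conversely, each class in Lemma \ref{l-label} lies within $d_n$-distance $2K'r$ of
a single arc $\gamma_y$. The iterates of this arc have length at most $R$, so it can
be cut into $(n+1)(R/r+1)$ pieces of $d_n$-diameter at most $r$. Thus $M$ is covered
by $C(n+1)V_n$ sets of $d_n$-diameter at most $(4K'+1)r$, with $C$ depending on $r$.
Letting $n\to\infty$ and then $r\to0$ gives $h\le H$.
\end{proof}

\subsection{The Gibbs property}

The next proof uses the convexity argument of Ledrappier and Young \cite{LY85};
compare \cite[Theorem B]{CR21}.

\begin{proposition}\label{p-gibbs}
Let $\mu$ be ergodic with $h^u_\mu(f)=h$. For almost every $x$ there is a Radon
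measure $\mu^u_x$ on $W^u(x)$ whose normalized restrictions to plaques are the
conditional measures of $\mu$ in foliation boxes, and which satisfies
\begin{equation}\label{e-gibbs}
C_t^{-1}e^{-nh}\le\mu^u_x(B^u_n(y,t))\le C_te^{-nh}
\end{equation}
for all $y\in W^u(x)$, $n\ge0$ and $t>0$. In particular, $\supp\mu$ is a union of
unstable leaves.
\end{proposition}

\begin{proof}
For a Borel subset $A$ of an unstable leaf, put
\[
Q(A)=\liminf_{k\to\infty}e^{-kh}\vol(f^kA).
\]
Then $Q$ is monotone and $Q(fA)=e^hQ(A)$. By Fatou's lemma, $Q$ is countably
superadditive on disjoint sets. By Proposition \ref{p-unif}, $Q$ satisfies the
bounds \eqref{e-gibbs}. Iterating until the radius exceeds $1$, we also get
$Q(W^u_t(y))\ge ct^C$ for $t\le1$.

Take $\xi$ as in \S\ref{ss-xi} and put $q(x)=Q(\xi(x))$. By \eqref{e-beta}, $\log q$
is integrable. Let
\[
q_n(x)=\frac{Q\big((f^{-n}\xi)(x)\big)}{q(x)}=e^{-nh}\,\frac{q(f^nx)}{q(x)}.
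\]
By \eqref{e-hu}, $\int\log(q_n/p_n)\,d\mu=0$. By superadditivity,
$\int q_n/p_n\,d\mu\le1$. Strict concavity of the logarithm gives $p_n=q_n$ almost
everywhere.

The diameters of the atoms of $f^{-n}\xi$ tend to zero. Summing over the atoms
that meet a Borel set $A\subset\xi(x)$, we therefore get
\[
q(x)\,\mu^\xi_x(A)\le Q(A'\cap\xi(x))
\]
for every unstable $\varepsilon$-neighborhood $A'$ of $A$. Suppose that
$B^u_n(y,t)\subset\xi(x)$. Apply this inequality to the ball and to its complement
in $\xi(x)$, and use superadditivity once more. The result is
\[
Q(B^u_n(y,t/2))\le q(x)\,\mu^\xi_x(B^u_n(y,t))\le Q(B^u_n(y,2t)).
\]
By invariance the same holds for the partitions $f^k\xi$. Their atoms at $x$
increase to $W^u(x)$, by Poincar\'e recurrence. The identities $p_n=q_n$ show that
the measures $Q((f^k\xi)(x))\,\mu_x^{f^k\xi}$ extend one another. We let $\mu^u_x$
be their common extension.
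\end{proof}

For the rest of the section $\mu$ is ergodic and bimaximal, and
$0<\rho\le r_0/100$. By Proposition \ref{p-gibbs} for $f$ and $f^{-1}$, the support
of $\mu$ is saturated by both foliations. So $\supp\mu=M$, by \ref{H2}.

\begin{corollary}\label{c-two}
For all $n\ge0$ the following hold.
\begin{enumerate}
\item If $\delta\le|\gamma|\le\rho$, then the union of the sets $B^u_n(y,\rho)$,
$y\in W^s_\rho(\gamma)$, has measure at least $c(\delta,\rho)e^{-nh}$.
\item Let $E$ be a compact set of diameter at most $r_0/10$. Suppose that
$d^s(f^{-n}y,f^{-n}y')\le r_0$ whenever $y,y'\in E$ and $d^s(y,y')\le r_0$. Then
$\mu(W^s_\rho(E))\ge c(\rho)e^{nh}\mu(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Consider the ball of radius $\delta/(2K)$ around the midpoint of $\gamma$. Its
measure is bounded below, since $\mu$ has full support. By \ref{L3}, every unstable
plaque through this ball meets $W^s_\rho(\gamma)$. Integrate \eqref{e-gibbs} over
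these plaques.

(2) Take a foliation box of $\cF^s$ that contains $W^s_\rho(E)$ and has plaques of
diameter at most $r_0$. We use \eqref{e-gibbs} for $f^{-1}$. On almost every plaque
that meets $E$, it gives mass at most $Ce^{-nh}$ to $E$ and mass at least $c(\rho)$
to $W^s_\rho(E)$.
\end{proof}

\subsection{Contraction of center arcs is impossible}

Put $S(p)=W^s_{2\rho}(W^u_\rho(p))$. These compact sets vary continuously with $p$,
so $p\mapsto\mu(S(p))$ is upper semicontinuous.

\begin{lemma}\label{l-atom}
$\mu\big(W^s_\rho(W^u_\rho(p))\big)=0$ for every $p\in M$.
\end{lemma}

\begin{proof}
Put $D=W^u_\rho(p)$, and suppose that $W^s_\rho(D)$ has positive measure. Let
$\pi:W^s_\rho(D)\to D$ be the projection along stable leaves, and let $\nu$ be the
image under $\pi$ of the restriction of $\mu$. Given $\eta>0$, call a pair $(y,n)$
with $y\in D$ \emph{light} if $\nu(B^u_n(y,\rho))<\eta e^{-nh}$.

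Taking the lengths $n=0,1,2,\dots$ in turn, choose a maximal family of light pairs
$(y_j,n_j)$ for which the balls $B^u_{n_j}(y_j,\rho/3)$ are disjoint. The balls
$B^u_{n_j}(y_j,\rho)$ then contain every $y$ that belongs to a light pair.
Superadditivity of the function $Q$ from the proof of Proposition \ref{p-gibbs}
gives
\[
\sum_je^{-n_jh}\le CQ(W^u_{2\rho}(p))\le C.
\]
So these balls have total $\nu$-measure at most $C\eta$, which is less than $\nu(D)$
for small $\eta$. Since $\mu$ is ergodic and has full support, $\nu$-almost every
point has a dense forward orbit. Choose such a point $y$ that belongs to no light
pair.

The set $E=f^n\pi^{-1}(D\cap B^u_n(y,\rho))$ has measure at least $\eta e^{-nh}$ and
lies in $W^s_\rho(W^u_\rho(f^ny))$. By \ref{L3}, two of its points in the same local
stable leaf come from the same fiber of $\pi$. Corollary \ref{c-two}(2) gives
$\mu(S(f^ny))\ge c\eta$ for all $n\ge0$. By semicontinuity, $\mu(S(p'))\ge c\eta$ for
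every $p'\in M$. But as $p'$ runs over a short center arc, the sets $S(p')$ are
pairwise disjoint, by \ref{L2} and \ref{L3}. This is a contradiction.
\end{proof}

\begin{proposition}\label{p-H2}
If $f$ satisfies \ref{H2} and has a bimaximal measure, then its center is neutral.
\end{proposition}

\begin{proof}
By symmetry it is enough to show that $f^{-1}$ is not sensitive. Suppose that it is.
For small $\rho$, \eqref{e-sens} provides center arcs $\gamma_j$ and times
$n_j\to\infty$ with
\[
|\gamma_j|=\max_{0\le k\le n_j}|f^k\gamma_j|=\rho,\qquad|f^{n_j}\gamma_j|\to0.
\]
After passing to a subsequence, the sets $f^{n_j}W^s_\rho(\gamma_j)$ converge to a
single point $p$. Put
\[
E_j=W^u_\rho\big(f^{n_j}W^s_\rho(\gamma_j)\big).
\]
By Corollary \ref{c-two}(1) and invariance, $\mu(E_j)\ge ce^{-n_jh}$. Any two points
of $E_j$ stay $6\rho$-close for $n_j$ backward iterates. By \ref{L1}, Corollary
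\ref{c-two}(2) applies and gives $\mu(W^s_\rho(E_j))\ge c$ for all $j$. The sets
$W^s_\rho(E_j)$ converge to $W^s_\rho(W^u_\rho(p))$, which therefore has positive
measure. This contradicts Lemma \ref{l-atom}.
\end{proof}

\section{Proof of Theorem \ref{teo-A}}\label{s-A}

The implication (a)$\Rightarrow$(b) is \ref{U3} for $f$ and $f^{-1}$. The
implication (b)$\Rightarrow$(c) is Corollary \ref{c-H1} or Proposition \ref{p-H2}.

Assume (c). Suppose that an ergodic measure has negative center exponent. By
continuity of $\|Df|E^c\|$, the lengths of the forward iterates of a short center arc
through a typical point tend to zero. This makes $f^{-1}$ sensitive. A positive
exponent is excluded in the same way. So every ergodic measure has zero center
exponent, and (d) follows.

If (a) fails, then $f$ has a hyperbolic ergodic MME. By Katok's theorem \cite{Kat80}
it has a hyperbolic periodic orbit. This proves (d)$\Rightarrow$(a).

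It remains to prove uniqueness when the center is neutral, for which we follow
Bowen \cite{Bow74}. A neutral center is quasi-isometric. Under \ref{H1}, $f$ is
transitive by Lemma \ref{l-min}. Thus \ref{H2} holds in either case. Every ergodic
MME $\mu$ has zero center exponent, so it is bimaximal and has full support. For
small $\varepsilon>0$ we claim that
\begin{equation}\label{e-bowen}
\mu(B_n(x,\varepsilon))\asymp e^{-nh}\qquad\text{uniformly in $x$ and $n$.}
\end{equation}
The upper bound follows from \ref{L1} and \eqref{e-gibbs}. For the lower bound, choose
$\delta$ so that all iterates of center arcs of length $\delta$ have length at most
$\varepsilon/3$. Then apply Corollary \ref{c-two}(1), with $\rho=\varepsilon/3$, to
such an arc through $x$.

Suppose that $\mu\ne\mu'$ are ergodic MME. Choose a continuous function $\psi$ with
$\int\psi\,d\mu=3$ and $\int\psi\,d\mu'=0$. Choose $\varepsilon$ so that $\psi$
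oscillates by less than $1$ on $\varepsilon$-balls, and write $S_n\psi$ for the
Birkhoff sums. For large $n$ the set $\{S_n\psi>2n\}$ has $\mu$-measure at least
$1/2$. By \eqref{e-bowen} it contains $ce^{nh}$ points at mutual $d_n$-distances
greater than $2\varepsilon$. The balls $B_n(\cdot,\varepsilon)$ around them are
disjoint and lie in $\{S_n\psi>n\}$. By \eqref{e-bowen} for $\mu'$, we get
$\mu'\{S_n\psi>n\}\ge c$ for all large $n$. This contradicts the ergodic theorem.
\qed

\section{Proof of Theorems \ref{teo-B} and \ref{teo-C}}\label{s-B}

Until \S\ref{ss-C}, $f$ satisfies \ref{H1} or \ref{H2} and its center is not neutral.

\subsection{A robust entropy gap}

\begin{lemma}\label{l-gap}
There are $a,\chi>0$ and a $C^1$ neighborhood $\cU$ of $f$ such that every
$g\in\cU$ has $h_{top}(g)>h-a$, and every ergodic $\nu\in\cM_g$ satisfies
\[
h^u_\nu(g)\ge h-2a\ \Longrightarrow\ \lambda^c(\nu)\le-\chi,\qquad
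h^s_\nu(g)\ge h-2a\ \Longrightarrow\ \lambda^c(\nu)\ge\chi.
\]
\end{lemma}

\begin{proof}
Suppose that the first implication fails for all choices of $a$, $\chi$ and $\cU$.
By \ref{U2} and continuity of the center bundle, there is a limit measure
$\mu\in\cM_f$ with $h^u_\mu(f)\ge h$ and $\lambda^c(\mu)\ge0$. By \ref{U1}, almost
all its ergodic components have unstable entropy $h$. A set of them of positive
weight have nonnegative center exponent, and these are bimaximal by \ref{U3} for
$f^{-1}$. This contradicts Theorem \ref{teo-A}. The second implication is symmetric.

By Theorem \ref{teo-A}, $f$ has a hyperbolic ergodic MME. Hence it has a horseshoe of
entropy greater than $h-a$ \cite{Kat80,Gel16}. We shrink $\cU$ so that this horseshoe
persists.
\end{proof}

\subsection{Strong positive recurrence}

Fix a $C^{1+}$ diffeomorphism $g\in\cU$ and a H\"older potential $\phi$ with
$\sup\phi-\inf\phi<a$. Put $P=P(g,\phi)$. By \ref{U1} and \ref{U2}, the set
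\[
\cK=\Big\{\mu\in\cM_g:\ h^u_\mu(g)+\int\phi\,d\mu=P\Big\}
\]
is compact, possibly empty, and contains almost every ergodic component of each of
its elements. An ergodic $\nu\in\cK$ has $h^u_\nu(g)\ge h_{top}(g)-a$. So, by Lemma
\ref{l-gap},
\begin{equation}\label{e-K}
\lambda^c(\nu)\le-\chi\qquad\text{for every ergodic }\nu\in\cK.
\end{equation}

\begin{proposition}\label{p-SPR}
The diffeomorphism $g$ is SPR for $\phi$.
\end{proposition}

\begin{proof}
Let $\psi=\log\|Dg|E^c\|$, and let $S_k$ now denote Birkhoff sums for $g$. Put
\[
u_N=\max\{N^{-1}S_N\psi+\chi,\ 0\}.
\]
By \eqref{e-K} and the ergodic theorem, $\int u_N\,d\mu\to0$ for each $\mu\in\cK$.
Since $2u_{2N}\le u_N+u_N\circ g^N$, the convergence is monotone along powers of $2$.
By Dini's theorem it is uniform on $\cK$ along this sequence.

Given $0<\varepsilon<\chi$, fix $N$ such that $\int u_N\,d\mu<\varepsilon/8$ on a
neighborhood of $\cK$. By \ref{U2} and \ref{U3}, there is $P_0<P$ such that this
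neighborhood contains every ergodic $\nu$ with $\lambda^c(\nu)\le0$ and
$h_\nu(g)+\int\phi\,d\nu>P_0$. By the maximal ergodic theorem, each such $\nu$ gives
measure at least $1/2$ to the compact set
\[
\Lambda=\big\{y:\ S_ku_N(y)\le\varepsilon k/2\ \text{ and }\
S_ku_N(g^{-k}y)\le\varepsilon k/2\ \text{ for all }k\ge0\big\}.
\]
Since $u_N\ge0$, for $y\in\Lambda$, $n\in\bZ$ and $k\ge0$ we have
\[
S_k\psi(g^ny)\le C_N-\chi k+S_ku_N(g^ny)\le C_N-\chi k/2+\varepsilon|n|.
\]
By domination, $\Lambda$ is a $(\chi',\varepsilon)$-Pesin block for the splitting
$(E^s\oplus E^c)\oplus E^u$. Here $\chi'>0$ depends only on $\chi$ and on the
expansion of $E^u$. The same argument for $g^{-1}$ gives a block for the measures
with $\lambda^c\ge0$, and we take the union of the two blocks.
\end{proof}

\subsection{Proof of Theorem \ref{teo-B}}

By \ref{U3}, an ergodic equilibrium state $\nu$ with $\lambda^c(\nu)\le0$ belongs to
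$\cK$, so $\lambda^c(\nu)\le-\chi$. By the maximal ergodic theorem, $\nu$ gives
positive measure to
\[
Y=\{x:\ S_k\psi(x)\le-\chi k/2\ \text{ for all }k\ge0\}.
\]
By the plaque family theorem \cite{HPS77}, the stable manifold of each $x\in Y$
contains a disc of radius $\ell_1$ tangent to $E^s\oplus E^c$ at $x$. These discs have
uniform $C^1$ geometry and, after shrinking $\cU$, the radius $\ell_1$ is independent
of $g$; see \cite[\S4.2]{MP23}. So there is $\varepsilon>0$, independent of $g$, such
that the stable manifold of $x\in Y$ meets $W^u(y)$ transversally whenever
$d(x,y)<3\varepsilon$.

Cover $M$ by finitely many balls of radius $\varepsilon$. Two such equilibrium states
that charge the part of $Y$ in the same ball are homoclinically related. They are
then equal, by Proposition \ref{p-SPR} and Theorem \ref{t-BCS}. Together with the same
argument for $g^{-1}$, this proves (1). Item (2) follows from Theorem \ref{t-BCS}.

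Suppose that \ref{H1} holds. Lemma \ref{l-min}(1), applied to $f$ with
$\varepsilon/2$, involves boundedly many iterates of compact discs. So, shrinking
$\cU$, we may assume that for every $g\in\cU$ the orbit of every unstable leaf meets
every ball of radius $\varepsilon$. Then any two ergodic equilibrium states with
negative center exponent are homoclinically related, and hence equal. Positive
exponents are treated in the same way using $\cF^s$. This proves (3). \qed

\subsection{Proof of Theorem \ref{teo-C}}\label{ss-C}

If the center is neutral, Theorem \ref{teo-A} gives case (3), and $h^u(f)=h^s(f)$.
Otherwise all ergodic MME are hyperbolic, and Theorem \ref{teo-B} allows at most one
for each sign of the center exponent. If there is one with negative exponent, then
$h^u(f)=h$ by \ref{U3}. Conversely, if $h^u(f)=h$, an ergodic measure with
$h^u_\mu(f)=h$ is an MME, and its center exponent is negative by Lemma \ref{l-gap}.
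Likewise, there is an ergodic MME with positive exponent if and only if $h^s(f)=h$.
Since $h=\max\{h^u(f),h^s(f)\}$, we obtain cases (1) and (2). \qed

\section{Examples}\label{s-ex}

Open sets of nonhyperbolic diffeomorphisms satisfying \ref{H1} were constructed by
Bonatti, D\'iaz and Ures \cite{BDU02}.

The center is quasi-isometric when there is an invariant center foliation by circles
of bounded length. It is also quasi-isometric for a \emph{discretized Anosov flow}. By
this we mean that $f(x)=X_{t(x)}(x)$, where $t$ is continuous and positive, and $X$ is
a topological Anosov flow whose orbits are unit speed center curves. Indeed, $f$
permutes the arcs $X_{[0,t(x)]}(x)$, whose lengths are bounded above and below.

\begin{corollary}
Let $f$ be a chain transitive accessible $C^{1+}$ diffeomorphism of one of these two
types, in any dimension. Either the center of $f$ is neutral and $f$ has a unique MME,
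or $f$ is SPR and has finitely many ergodic MME, all hyperbolic, with center exponents
of both signs.
\end{corollary}

\begin{proof}
Apply Theorems \ref{teo-A} and \ref{teo-B}. Both signs occur because
$h^u(f)=h^s(f)=h$ by Proposition \ref{p-unif}, so that Lemma \ref{l-gap} applies as in
\S\ref{ss-C}.
\end{proof}

In dimension three the nonhyperbolic case can be identified completely. Bonatti and
Zhang \cite{BZ20} classified the transitive partially hyperbolic diffeomorphisms of
closed $3$-manifolds with topologically neutral center. Up to finite lifts and
iterates, each of them is topologically conjugate either to an extension by circle
rotations of a linear Anosov map of $\bT^2$, or to the time-one map of a transitive
topological Anosov flow. The MME in Theorem \ref{teo-A} is ergodic and fully
supported, so $f$ is transitive in that case. We conclude the following.

\begin{corollary}
Let $f$ be a $C^{1+}$ partially hyperbolic diffeomorphism of a closed $3$-manifold
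that satisfies \ref{H1} or \ref{H2}. Either $f$ is one of these two models, up to
finite lifts, iterates and topological conjugacy, or the conclusions of Theorem
\ref{teo-B} hold for $f$.
\end{corollary}

\end{document}
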